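\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.5in,textheight=9.5in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathbf W}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Td}{T^{\mathrm{dbl}}}
\DeclareMathOperator{\wid}{wd}

\title{Weyl Group Invariants on the Symplectic Groupoid via a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~Chekhov and M.~Shapiro expressed the entries of a unipotent upper-triangular $n\times n$ matrix in the cluster coordinates of the $\mathcal A_n$-quiver. W.~Choi defined a birational Weyl group action on these coordinates and proved, for even $n$, that a regular function is invariant exactly when it is a polynomial in the matrix entries. That proof passes through a Donaldson--Thomas transformation and the theta basis.

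We give a short elementary proof in a single cluster chart. The Jacobian of the matrix entries is the Weyl denominator, which divides the Jacobian of any system of invariants. It follows that every invariant is annihilated by sufficiently many derivatives with respect to the matrix entries.

With one further observation, the argument also covers odd $n$. In both parities it determines the classical image of J.~Song's cluster embedding of the $\imath$quantum group of type $\mathrm{AI}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

The unipotent upper-triangular $n\times n$ matrices form the space $\mathcal A_n$ of objects of A.~Bondal's \textbf{symplectic groupoid} \cite{Bon}. This space carries the \textbf{Bondal Poisson bracket}. The bracket of two matrix entries is a polynomial in the entries; for instance,
\begin{equation}\label{eq:bondal}
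\{a_{p,q},a_{q,r}\}=\tfrac12\,a_{p,q}a_{q,r}-a_{p,r}\qquad(p<q<r).
\end{equation}
In \cite{CS}, L.~Chekhov and M.~Shapiro realized this bracket by explicit functions $\A_{p,q}$ of the cluster Poisson coordinates of the \textbf{$\mathcal A_n$-quiver}. These \textbf{formal geodesic functions} are Laurent polynomials in the square roots of the coordinates. The Poisson algebra that they generate is therefore $\OO(\mathcal A_n)=\mathbb C[\A_{p,q}]$.

W.~Choi \cite{Choi} constructed a birational action of a Weyl group $\W_n$ of type $B_{\lfloor n/2\rfloor}$ on the same coordinates. It is built from the cycle mutations of A.~Goncharov and L.~Shen \cite{GS} and of R.~Inoue, T.~Lam and P.~Pylyavskyy \cite{ILP}. Let $\OO(\X_{|\mathcal A_n|})$ be the ring of functions that are Laurent polynomials in every cluster. For even $n$, its invariants are determined in \cite[Theorem~6.4.12]{Choi}:
\begin{equation}\label{eq:main}
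\OO(\X_{|\mathcal A_n|})^{\W_n}=\OO(\mathcal A_n)\cap\OO(\X_{|\mathcal A_n|}).
\end{equation}

The proof in \cite{Choi} is modelled on Shen's work on quantum groups \cite{Shen}. It first constructs a cluster Donaldson--Thomas transformation, in order to obtain the theta basis of \cite{GHKK}. It then finds the minimal multidegrees of orbit sums of theta functions, using the tropical action, an auxiliary frozen extension, and the characteristic equation and Pfaffian of the matrix. An elimination of minimal terms finishes the argument. This route is not available for odd $n$, where the quiver has no reddening sequence.

\subsection{Main Results}

We prove \eqref{eq:main} without these tools, and we need Laurentness in the initial cluster only.

\begin{mainthm}[Theorems~\ref{thm:inv}, \ref{thm:even} and~\ref{thm:odd}]\label{thm:A}
Let $n\ge3$. The functions $\A_{p,q}$ are $\W_n$-invariant, and every $\W_n$-invariant Laurent polynomial in the initial cluster variables is a polynomial in them. In particular, \eqref{eq:main} holds for every $n\geq 3$.
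\end{mainthm}

The idea is to differentiate an invariant $f$ with respect to the $\A_{p,q}$. By Cramer's rule, $\partial f/\partial\A_{p,q}$ is a quotient of two Jacobians of invariants. Both vanish on the hypersurfaces fixed by the reflections, and a degree count shows that the denominator has no other zeros. So the derivative is again an invariant without poles, and its range of degrees is shorter than that of $f$. All derivatives of high order must vanish, which makes $f$ a polynomial in the $\A_{p,q}$.

J.~Song \cite{Song} realized the $\imath$quantum group of type $\mathrm{AI}_{n-1}$ on a frozen extension of the $\mathcal A_n$-quiver. A change of variables reduces the determination of the classical image to the unfrozen problem. The notation below is recalled in Section~\ref{sec:frozen}.

\begin{mainthm}[Theorem~\ref{thm:song}]\label{thm:B}
For every $n\ge4$, Song's realization gives, in the classical limit, an isomorphism of Poisson algebras
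\[
U^\imath_{n-1}\xrightarrow{\ \sim\ }\OO(\X_{|\Sigma_{n-1}|})^{\W_n}\big/\,\mathcal I^{\W_n}.
\]
\end{mainthm}

For even $n$, this is \cite[Theorem~7.3.11]{Choi}. An extension to the $\mathcal A_n$-quiver with $n$ odd was anticipated in \cite[Remark~7.3.14]{Choi}, conditionally on Fock--Goncharov duality. The results of \cite{Choi} on the rank condition and on reddening sequences are neither used nor reproved here.

The method comes from the invariant theory of linear reflection groups. There the factorization of the Jacobian is classical (R.~Steinberg \cite{St}), and L.~Solomon \cite{So} divided by the Jacobian to describe invariant differential forms. Our contribution is to carry this out for the birational action. The invariance of the $\A_{p,q}$ is due to Choi \cite[Theorem~4.2.2]{Choi}, and we replace the case analysis given there by one pairing of lattice paths. It is a folded form of the invariance of loop symmetric functions under the geometric $R$-matrix \cite{LP,ILP}. The analogue of Theorem~\ref{thm:A} for those functions was announced by Lam and Pylyavskyy \cite[Theorem~4.4]{Lam}; we do not use it. From \cite{Choi} we assume only the definitions.

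\subsection{Organization of the Paper}
\begin{itemize}
\item \textbf{Section 2.} We fix coordinates and recall the Weyl group action and its effect on the Casimirs.
\item \textbf{Section 3.} We recall the formal geodesic functions and prove their invariance.
\item \textbf{Section 4.} We compute their Jacobian and prove \textbf{Theorem~\ref{thm:A}}, first for even $n$ and then for odd $n$.
\item \textbf{Section 5.} We deduce \textbf{Theorem~\ref{thm:B}}.
\item \textbf{Section 6.} We close with two questions.
\end{itemize}

\section{Preliminaries}

Throughout, $n\ge3$, $m=\lfloor n/2\rfloor$ and $N=\binom n2$.

\subsection{Indices of the $\mathcal A_n$-quiver}

The \emph{level} of a point $(i,j)\in\mathbb Z^2$ is $j-i$. The vertices of the \emph{doubled $\mathcal A_n$-quiver} are the points of levels $1,\dots,n-1$, taken modulo $(n,n)$. Arrows go from $(i,j)$ to $(i+1,j+1)$, $(i-1,j)$ and $(i,j-1)$ whenever these are vertices. Let $\Td$ be the complex torus with one coordinate $x_{i,j}$ for each vertex.

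The \emph{$\mathcal A_n$-quiver} is the quotient by the involution $\sigma(i,j)=(j,i+n)$. Its cluster torus is the fixed locus
\[
T=\{x_{i,j}=x_{j,i+n}\}\subset\Td .
\]
Thus the $N$ coordinates of $T$ are indexed by the two-element subsets $\{i,j\}$ of $\mathbb Z/n$. For $k\le m$, the levels $k$ and $n-k$ together give the $k$th \emph{main cycle}. The variable $X_{k,r}$ of \cite{Choi} is our $x_{r-k-1,r-1}$. We write $T_{>0}$ and $\Td_{>0}$ for the sets of points with positive real coordinates, and on them we always take positive square roots.

\subsection{The Birational Weyl Group Action}

Fix a level $k\in\{1,\dots,n-1\}$ and put $c_k=\prod_{i=1}^n x_{i,i+k}$. For $(i,j)$ of level $k$, let
\[
F_{i,j}=1+x_{i,j}+x_{i,j}x_{i-1,j-1}+\cdots\quad(n\text{ terms}),\qquad
Y_{i,j}=x_{i,j}\frac{F_{i-1,j-1}}{F_{i,j}}.
\]
Set $Y_{i,j}=1$ at all other points of $\mathbb Z^2$. The \emph{cycle mutation} of level $k$ is the birational map $R_k$ of $\Td$ given by
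\begin{equation}\label{eq:R}
R_k^*x_{i,j}=x_{i,j}\,\frac{Y_{i-1,j}\,Y_{i,j-1}}{Y_{i,j}\,Y_{i-1,j-1}} .
\end{equation}
The maps $R_1,\dots,R_{n-1}$ are involutions and satisfy the braid relations of the symmetric group \cite{GS,ILP}. Since $\sigma R_k\sigma=R_{n-k}$, the maps in the following definition commute with $\sigma$.

\begin{defn}[{\cite[Section~3.4]{Choi}}]
The group $\W_n$ is generated by the restrictions to $T$ of
\[
s_k=R_kR_{n-k}\quad(1\le k<m),\qquad
s_m=\begin{cases}R_m,&n=2m,\\ R_mR_{m+1}R_m,&n=2m+1.\end{cases}
\]
\end{defn}

These involutions are subtraction-free, so $\W_n$ acts on $T_{>0}$ by diffeomorphisms. A rational function on $T$ is invariant if and only if it is invariant on $T_{>0}$.

From $x_{i,j}F_{i-1,j-1}=F_{i,j}+c_k-1$ we obtain, for $(i,j)$ of level $k$,
\begin{align}
Y_{i,j}&=1+\frac{c_k-1}{F_{i,j}},\label{eq:Y1}\\
Y_{i-1,j-1}+\frac{x_{i,j}}{Y_{i,j}}&=1+\frac{c_k-1+F_{i,j}}{F_{i-1,j-1}}=1+x_{i,j}.\label{eq:Y2}
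\end{align}
The second identity is the one that appears in \cite[Lemma~4.2.1]{Choi}.

\subsection{Casimirs}

Let $\Cc_k$ be the product of the variables of the $k$th main cycle, and let $\K_a=\Cc_a\Cc_{a+1}\cdots\Cc_m$. Each main cycle has $n$ vertices, except that the last one has $m$ vertices when $n=2m$. Hence
\begin{equation}\label{eq:degK}
\deg\K_a=\tfrac n2\,(n+1-2a).
\end{equation}

\begin{lem}[{cf.\ \cite[Proposition~3.5.3]{Choi}}]\label{lem:cas}
The group $\W_n$ acts on $\K_1,\dots,\K_m$ by permutations and inversions, and all of these occur. The generator $s_k$ inverts $\Cc_k$ and fixes every point of $T_{>0}$ at which $\Cc_k=1$.
\end{lem}

\begin{proof}
Define positive functions $t_1,\dots,t_n$ on $\Td_{>0}$ by $c_k=t_k/t_{k+1}$ and $t_1\cdots t_n=1$. Since $\prod_{i=1}^nY_{i,i+k}=c_k$, the map $R_k$ inverts $c_k$, multiplies $c_{k\pm1}$ by $c_k$, and fixes the other $c_l$. So it exchanges $t_k$ and $t_{k+1}$. On $T_{>0}$ the sequence $(t_1,\dots,t_n)$ is $(\K_1,\dots,\K_m,\K_m^{-1},\dots,\K_1^{-1})$, with a $1$ inserted in the middle if $n$ is odd. Hence $s_k$ exchanges $\K_k$ and $\K_{k+1}$ for $k<m$, and $s_m$ inverts $\K_m$. Finally, \eqref{eq:Y1} shows that $R_k$ fixes each positive point with $c_k=1$.
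\end{proof}

\section{Formal Geodesic Functions}

\subsection{Lattice Paths}

Attach the variable $x_{i,j}$ to the cell $[i-1,i]\times[j-1,j]$. For $p<q<p+n$, let $M_{p,q}$ be the product of the variables in the rectangle $[p,q]\times[q,p+n]$. Consider the lattice paths $\gamma$ from $(p,p+n)$ to $(q,q)$ with unit steps down and to the right. Let $x^\gamma$ be the product of the variables of the rectangle that lie below $\gamma$.

\begin{defn}
The \emph{formal geodesic functions} are
\[
\A_{p,q}=M_{p,q}^{-1/2}\,G_{p,q},\qquad G_{p,q}=\sum_\gamma x^\gamma .
\]
\end{defn}

On $T$, and for $1\le p<q\le n$, this is the Chekhov--Shapiro formula for the matrix entries \cite{CS}; our rectangle is the parallelogram of \cite[Section~6.3]{Choi}. The involution $\sigma$ transposes the rectangle of $(p,q)$ into that of $(q,p+n)$. Hence $M_{p,q}=M_{q,p+n}$ and $\A_{p,q}=\A_{q,p+n}$ on $T$.

\begin{exmp}
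For $n=4$ we have $x_{2,5}=x_{1,2}$ and $x_{3,5}=x_{1,3}$ on $T$, so that
\[
\A_{1,3}=\frac{1+x_{2,4}(1+x_{3,4})(1+x_{1,2})+x_{2,4}x_{3,4}x_{1,2}x_{1,3}}{(x_{2,4}x_{3,4}x_{1,2}x_{1,3})^{1/2}} .
\]
\end{exmp}

\subsection{Invariance under the Weyl Group}

\begin{thm}\label{thm:inv}
Each $\A_{p,q}$ is a $\W_n$-invariant function on $T_{>0}$.
\end{thm}

\begin{proof}
Fix $k$ and work on $\Td_{>0}$. Along a path $\gamma$ the level falls from $n$ to $0$ in unit steps, so $\gamma$ has exactly one vertex $v$ of level $k$. Formula \eqref{eq:R} multiplies the variable of a cell by the $Y$'s at its upper left and lower right corners, and divides it by the $Y$'s at the other two corners. In the product $x^\gamma$ these factors cancel, except at the corners of the region below $\gamma$. Therefore
\[
Y_{p,q}\cdot R_k^*x^\gamma=
\begin{cases}
x^\gamma\,Y_v&\text{if $\gamma$ turns from down to right at $v$},\\
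x^\gamma/Y_v&\text{if $\gamma$ turns from right to down at $v$},\\
x^\gamma&\text{if $\gamma$ goes straight through $v$}.
\end{cases}
\]
Flipping the corner at $v$ matches the paths of the first kind with those of the second. If $\gamma$ is of the first kind and $v=(i-1,j-1)$, then its partner turns at $(i,j)$ and has weight $x^\gamma x_{i,j}$. By \eqref{eq:Y2}, the pair contributes
\[
x^\gamma Y_{i-1,j-1}+x^\gamma x_{i,j}/Y_{i,j}=x^\gamma+x^\gamma x_{i,j}.
\]
Summing over all paths gives the first formula below. The second is the case of the top path.
\begin{equation}\label{eq:GM}
R_k^*G_{p,q}=\frac{G_{p,q}}{Y_{p,q}},\qquad
R_k^*M_{p,q}=\frac{M_{p,q}}{Y_{p,q}\,Y_{q,p+n}} .
\end{equation}
Thus $R_k$ multiplies $\A_{p,q}$ by $(Y_{q,p+n}/Y_{p,q})^{1/2}$, and it multiplies $\A_{q,p+n}$ by the inverse factor. So $\A_{p,q}\A_{q,p+n}$ is invariant under every $R_k$. On $T_{>0}$ this product is the square of the positive function $\A_{p,q}$.
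\end{proof}

\section{Weyl Group Invariants}

\subsection{Jacobians and the Weyl Denominator}

\begin{defn}
A function on $T_{>0}$ is \emph{half-Laurent} if it equals $M^{1/2}L$ for a monomial $M$ and a complex Laurent polynomial $L$ in the $x_{i,j}$. The \emph{width} $\wid(g)$ of a nonzero half-Laurent function $g$ is the highest total degree of its terms minus the lowest. The \emph{Jacobian} of $N$ functions is
\[
J(g_1,\dots,g_N)=\det\Bigl(x_{i,j}\frac{\partial g_a}{\partial x_{i,j}}\Bigr).
\]
We write $J(\A)$ for the Jacobian of the $\A_{p,q}$ with $1\le p<q\le n$.
\end{defn}

Width is additive on products. The operators $x_{i,j}\,\partial/\partial x_{i,j}$ only rescale terms. Hence a Jacobian of half-Laurent functions is half-Laurent, and if it is nonzero, then
\begin{equation}\label{eq:width}
\wid J(g_1,\dots,g_N)\le\wid(g_1)+\dots+\wid(g_N).
\end{equation}

Let $e=1$ for even $n$ and $e=2$ for odd $n$. The \emph{Weyl denominator} is
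\[
\Delta=\prod_{1\le a<b\le m}(\K_a\K_b^{-1}-1)(\K_a\K_b-1)\ \prod_{a=1}^m(\K_a^{e}-1).
\]
It is a polynomial in the $x_{i,j}$ with constant term $\pm1$. By \eqref{eq:degK},
\[
\wid(\Delta)=\sum_{a=1}^m\bigl(2(m-a)+e\bigr)\deg\K_a=\frac n2\sum_{a=1}^m(n+1-2a)^2=\frac n2\binom{n+1}3 .
\]
The width of $\A_{p,q}$ is the area $(q-p)(n-q+p)$ of its rectangle, so
\begin{equation}\label{eq:count}
\sum_{1\le p<q\le n}\wid(\A_{p,q})=\sum_{k=1}^{n-1}k(n-k)^2=\frac n2\binom{n+1}3=\wid(\Delta).
\end{equation}

\subsection{Invariants for Even $n$}\label{sec:even}

In this subsection $n=2m$.

\begin{lem}\label{lem:div}
If $g_1,\dots,g_N$ are invariant and half-Laurent, then $J(g_1,\dots,g_N)/\Delta$ is half-Laurent.
\end{lem}

\begin{proof}
Let $u$ be one of the monomials $\K_a$ or $\K_a\K_b^{\pm1}$ with $a<b$. By Lemma~\ref{lem:cas}, $u=\Cc_k\circ w$ for some $k$ and some $w\in\W_n$. The reflection $r=w^{-1}s_kw$ then inverts $u$ and fixes the wall $\{u=1\}\subset T_{>0}$ pointwise. Let $Q$ tend to a point of the wall from outside the wall. Then $Q$ and $r(Q)$ are distinct, have the same limit, and have the same image under $(g_1,\dots,g_N)$. This map is therefore not locally injective at any point of the wall, and its Jacobian vanishes there.

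The variables of the $a$th main cycle occur in $u$ with exponent $1$, so $u$ can replace one of them as a coordinate of $T$. Hence $u-1$ is prime in the Laurent ring, and it divides every Laurent polynomial that vanishes on the wall. The primes $u-1$ are pairwise non-associate, and their product is $\Delta$.
\end{proof}

\begin{prop}\label{prop:jac}
There is a constant $c\neq0$ such that
\[
J(\A)=c\,\Delta\prod_{1\le p<q\le n}M_{p,q}^{-1/2}.
\]
In particular, the $\A_{p,q}$ with $1\le p<q\le n$ are algebraically independent.
\end{prop}

\begin{proof}
On $T$, the monomial $M_{p,q}$ is the product of the variables whose index $\{i,j\}$ has exactly one element in $\{p+1,\dots,q\}$. With $M_{p,p}=M_{p,p+n}=1$, this gives
\[
\frac{M_{p,q}\,M_{p-1,q-1}}{M_{p-1,q}\,M_{p,q-1}}=x_{p,q}^2,
\]
because a variable cancels unless its index contains both $p$ and $q$ (compare the inverse degree matrix in \cite[Section~6.3]{Choi}). So the exponent vectors of the $N$ monomials $M_{p,q}$ span $\mathbb Q^N$, and their determinant is nonzero. The lowest-degree part of $\A_{p,q}$ is $M_{p,q}^{-1/2}$. Hence $J(\A)\neq0$, and its lowest-degree part is a nonzero constant multiple of $\prod M_{p,q}^{-1/2}$.

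By Theorem~\ref{thm:inv} and Lemma~\ref{lem:div}, $J(\A)=\Delta h$ with $h$ half-Laurent. By \eqref{eq:width} and \eqref{eq:count}, $h$ has width $0$. Since $\Delta$ has constant term $\pm1$, the lowest-degree part of $J(\A)$ is $\pm h$.
\end{proof}

\begin{thm}\label{thm:even}
For even $n$, every invariant half-Laurent function $f$ is a polynomial in the $\A_{p,q}$.
\end{thm}

\begin{proof}
The set $\{\Delta\ne0\}\subset T_{>0}$ is open, dense and $\W_n$-stable. By Proposition~\ref{prop:jac}, the $\A_{p,q}$ are local coordinates on it, so we can write uniquely
\begin{equation}\label{eq:df}
df=\sum_{1\le p<q\le n}(\partial_{p,q}f)\,d\A_{p,q}.
\end{equation}
The forms $df$ and $d\A_{p,q}$ are invariant, and hence so are the coefficients. By Cramer's rule,
\[
\partial_{p,q}f=\frac{J(\A_{1,2},\dots,f,\dots,\A_{n-1,n})}{J(\A)},
\]
where $f$ takes the place of $\A_{p,q}$. Lemma~\ref{lem:div} and Proposition~\ref{prop:jac} show that this quotient is half-Laurent. If it is nonzero, then \eqref{eq:width} and \eqref{eq:count} give
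\[
\wid(\partial_{p,q}f)\le\wid(f)-\wid(\A_{p,q})\le\wid(f)-1 .
\]
We may now repeat the argument with $\partial_{p,q}f$ in place of $f$. Widths are nonnegative, so all derivatives of $f$ of sufficiently high order vanish. By Taylor's formula, $f$ agrees with a polynomial in the $\A_{p,q}$ on a small ball. Both functions are Laurent polynomials in the $x_{i,j}^{1/2}$, so they agree everywhere.
\end{proof}

Every element of $\OO(\X_{|\mathcal A_n|})$ is a Laurent polynomial on $T$. Theorem~\ref{thm:even} therefore gives the inclusion $\subseteq$ in \eqref{eq:main}, and Theorem~\ref{thm:inv} gives $\supseteq$. This completes the proof of Theorem~\ref{thm:A} for even $n$, which is the case treated in \cite{Choi}.

\subsection{Invariants for Odd $n$}

Let $n=2m+1$. Now $\Delta$ has the additional factors $\K_a+1$, which have no positive zeros. We detect them at the point $P\in T$ whose coordinates are $-1$ on the $m$th main cycle and $1$ elsewhere. Note that $\K_a(P)=-1$ for every $a$.

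\begin{lem}\label{lem:P}
Each $s_k$ is regular at $P$ and fixes all points of $T$ near $P$ at which $\Cc_k=\Cc_k(P)$.
\end{lem}

\begin{proof}
Consider the points of $\Td$ whose coordinates on each level $k$ are all equal to a sign $\varepsilon_k$. Since $n$ is odd, at such a point we have $F_{i,i+k}\in\{1,n\}$ and $Y_{i,i+k}=\varepsilon_k$. So every $R_k$ is regular at these points and permutes them. By \eqref{eq:Y1}, it fixes the nearby points with $c_k=1$. This settles the case $k<m$.

Let $Q\in T$ be near $P$ with $\Cc_m(Q)=-1$. Then $c_{m+1}(R_mQ)=c_m(Q)c_{m+1}(Q)=1$. Hence $R_{m+1}$ fixes $R_mQ$, and $s_mQ=R_m^2Q=Q$.
\end{proof}

Thus $\W_n$ acts on germs of holomorphic functions at $P$. Fix branches of the $x_{i,j}^{1/2}$ near $P$. We call a half-Laurent function \emph{strongly invariant} if it is invariant on $T_{>0}$ and its germ at $P$ is invariant as well. Invariant Laurent polynomials have this property.

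\begin{lem}\label{lem:strong}
Each $\A_{p,q}$ is strongly invariant.
\end{lem}

\begin{proof}
Since $\A_{p,q}^2$ is an invariant Laurent polynomial, $s_k^*\A_{p,q}=\pm\A_{p,q}$ near $P$. Suppose that the sign is negative. By Lemma~\ref{lem:P}, $G_{p,q}$ then vanishes on an open piece of the hypersurface $\Cc_k=\Cc_k(P)$. So it is divisible by $\Cc_k-\Cc_k(P)$ and involves all $n$ variables of the $k$th main cycle. But the rectangle has a side of length at most $m$, so it contains at most $2m<n$ variables of levels $k$ and $n-k$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:odd}
Let $n$ be odd, and let $f$ be an invariant half-Laurent function. Suppose that the product of $f$ with some monomial in the $\A_{p,q}$ (possibly $1$) is a Laurent polynomial. Then $f$ is a polynomial in the $\A_{p,q}$. Moreover, Proposition~\ref{prop:jac} holds for odd $n$.
\end{thm}

\begin{proof}
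By Lemma~\ref{lem:strong}, $f$ is strongly invariant. We follow Section~\ref{sec:even} with strongly invariant functions in place of invariant ones.

The proof of Lemma~\ref{lem:div} supplies the factors $u-1$ of $\Delta$ as before. For the remaining factors, write $\K_a=\Cc_m\circ w$. Near $P$, the reflection $w^{-1}s_mw$ inverts $\K_a$, and by Lemma~\ref{lem:P} its fixed points are exactly those with $\K_a=-1$. The same argument shows that the Jacobian vanishes on this piece of hypersurface, so it is divisible by the prime $\K_a+1$. Thus Lemma~\ref{lem:div} holds for strongly invariant functions, and Proposition~\ref{prop:jac} follows with no change.

Consequently the $\partial_{p,q}f$ are half-Laurent, and \eqref{eq:df} is an identity of Laurent polynomial forms in the $x_{i,j}^{1/2}$. It therefore holds near $P$ too, which shows that the $\partial_{p,q}f$ are strongly invariant. The proof of Theorem~\ref{thm:even} now applies.
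\end{proof}

This proves Theorem~\ref{thm:A} for odd $n$.

\section{The $\imath$Quantum Group of Type $\mathrm{AI}$}\label{sec:frozen}

\subsection{The Frozen Extension}

Let $n\ge4$. We recall the setting of \cite[Section~7.2]{Choi}, with the labels rotated by two steps; rotation is a symmetry of the quiver and commutes with the action. The quiver $\Sigma=\Sigma_{n-1}$ has additional frozen vertices $Z_i$ for $i\in\mathbb Z/n$, with arrows $x_{i+1,i+2}\to Z_i\to x_{i,i+1}$ and half-arrows $Z_i\to Z_{i+1}$. The generator $s_1$ multiplies $Z_i$ by the function $Y_{i,i+1}$ of $R_1$, and the other generators fix $Z_i$. Put
\[
\kappa_i=Z_i^{-1}M_{i,i+1}^{-1/2},\qquad B_i=\kappa_i\,\A_{i,i+1},\qquad k_i=-\kappa_i^2,\qquad
\mathsf M=\K_1\prod_iZ_i=(\kappa_1\cdots\kappa_n)^{-1}.
\]
A count of arrows shows that the $\kappa_i$ are Casimirs. Hence $k_i$ and $\mathsf M$ are monomials in every cluster. Let $\mathcal I\subset\OO(\X_{|\Sigma|})$ be the ideal generated by $\mathsf M-1$ and the $k_i^{-1}+1$ for $1\le i<n$, and let $\mathcal I^{\W_n}$ be its intersection with the invariants. Modulo $\mathcal I$ we have $\mathsf M=1$ and $\kappa_i^2=1$ for all $i\in\mathbb Z/n$.

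The classical limit $U^\imath_{n-1}$ of the $\imath$quantum group of type $\mathrm{AI}_{n-1}$ is the polynomial ring $\mathbb C[a_{p,q}:1\le p<q\le n]$ with the Bondal bracket. By \cite{Song}, the functions $B_1,\dots,B_{n-1}$ belong to $\OO(\X_{|\Sigma|})$. The classical limit of Song's realization is the Poisson homomorphism
\[
\iota\colon U^\imath_{n-1}\longrightarrow\OO(\X_{|\Sigma|})/\mathcal I,\qquad a_{i,i+1}\longmapsto B_i .
\]
For $1\le p<q\le n$, set $B_{p,q}=\kappa_p\cdots\kappa_{q-1}\A_{p,q}$. By \eqref{eq:bondal}, we have $B_{p,q+1}=\frac12B_{p,q}B_q-\{B_{p,q},B_q\}$. The bracket preserves Laurent polynomials in every cluster. Hence $B_{p,q}\in\OO(\X_{|\Sigma|})$, and $\iota(a_{p,q})$ is its class.

\subsection{The Image of the Embedding}

\begin{prop}\label{prop:frozen}
The algebra $\OO(\X_{|\Sigma|})^{\W_n}$ is generated by the $B_{p,q}$, the $k_i^{\pm1}$ and $\mathsf M^{\pm1}$.
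\end{prop}

\begin{proof}
By \eqref{eq:GM}, the map $s_1=R_1R_{n-1}$ divides $M_{i,i+1}$ by $Y_{i,i+1}^2$, and the other generators fix $M_{i,i+1}$. So each $\kappa_i$ is invariant. In the coordinates $(x,\kappa)$ on the positive points, the group therefore acts on $x$ alone. In particular, the listed elements are invariant by Theorem~\ref{thm:inv}.

Conversely, write an invariant $f$ as
\[
f=\sum_{z\in\mathbb Z^n}Z^{-z}L_z(x)=\sum_z\kappa^zf_z,\qquad f_z=L_z\prod_iM_{i,i+1}^{z_i/2},
\]
with Laurent polynomials $L_z$. Each $f_z$ is invariant and half-Laurent, and $f_z\prod_{z_i\text{ odd}}\A_{i,i+1}$ is Laurent. By Theorem~\ref{thm:even} or~\ref{thm:odd}, $f_z$ is a polynomial in the $\A_{p,q}$. Hence $f=\sum_{y\in\mathbb Z^n}\kappa^yH_y$, where the $H_y$ are polynomials in the $B_{p,q}$ and so are Laurent.

The exponent of $x_{i+1,j+1}$ in $\kappa^y$ is $-(y_i+y_j)/2$. If the $y_i$ do not all have the same parity, then every term of $\kappa^yH_y$ has a non-integral exponent. Since $f$ is Laurent, these summands add up to zero. Each remaining $\kappa^y$ is a Laurent monomial in $\mathsf M$ and the $\kappa_i^2$.
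\end{proof}

\begin{thm}\label{thm:song}
The map $\iota$ is an isomorphism of $U^\imath_{n-1}$ onto $\OO(\X_{|\Sigma|})^{\W_n}/\mathcal I^{\W_n}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:frozen}, this quotient is the subalgebra of $\OO(\X_{|\Sigma|})/\mathcal I$ generated by the classes of the $B_{p,q}$. That subalgebra is the image of $\iota$. Restriction to the positive points with $\kappa_1=\dots=\kappa_n=1$ annihilates $\mathcal I$ and sends $B_{p,q}$ to $\A_{p,q}$. The $\A_{p,q}$ are algebraically independent by Proposition~\ref{prop:jac} and Theorem~\ref{thm:odd}, so $\iota$ is injective.
\end{proof}

\section{Conclusion}

The description of the Weyl invariants rests on three facts: the matrix entries are independent invariants, each reflection fixes a hypersurface, and the widths of the entries add up to the width of the Weyl denominator. All three are visible in the initial cluster. We mention two questions that are not settled here.

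\begin{enumerate}
\item \textit{Quantization.} Can Proposition~\ref{prop:frozen} be lifted to the quantum torus by specialization at $q=1$? This would address \cite[Conjecture~7.3.13]{Choi}, and it requires first the invariance of the quantum generators.
\item \textit{Other cluster Weyl group actions.} The proof of Lemma~\ref{lem:div} uses little beyond \eqref{eq:Y1} and the action on the Casimirs. For which other quivers does the analogue of \eqref{eq:count} hold? The quivers of \cite{Shen} are natural candidates.
\end{enumerate}

\end{document}
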